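# Meron chains and magnetization-driven drift in a spin-orbit-coupled spin-1 condensate under a sinusoidal magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a trapped spin-1 condensate with Rashba coupling in a sinusoidal magnetic field have found a chain of three alternating skyrmions. The chain barely moves when the magnetization is free, and swings widely when it is held fixed. We give a rigorous mean-field theory of such chains and of this contrast. For every repulsive density interaction, every spin-orbit strength outside a discrete set, weak spin exchange, and a rapidly varying field of suitable amplitude, the ground state is unique and nondegenerate. Its texture consists of rows of alternating merons, with arbitrarily many in a row. Around any unique nondegenerate ground state, a magnetization offset $\delta$ causes a deviation $O(|\delta|)$ for all time under free evolution. Fixing the magnetization by renormalization instead forces a deviation of order $|\delta|^{1/2}$ within a time $O(|\delta|^{-1/2})$. An exact solution shows that these exponents cannot be improved in general. The amplification comes from the gain and loss introduced by renormalization, and is absent when a Zeeman field holds the magnetization.

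*Keywords:* spinor condensates, spin-orbit coupling, merons, spin texture dynamics, non-Hermitian evolution

## 1. Introduction

A spinor Bose gas is both a superfluid and a magnet, and its order parameter supports many topological textures [1]. Synthetic spin-orbit coupling (SOC) [2] can make such textures energetically favourable. Merons, which cover half of the spin sphere, have been predicted in quenched and in dipolar SO-coupled gases [3, 4].

Periodic spin-dependent potentials arrange these defects into arrays. Meron-pair lattices have been reported in spin-dependent optical lattices [5], and skyrmion textures in sinusoidal magnetic fields [6]. There are general mathematical studies of spinor ground states [7, 8], and an exact solution of the linear one-dimensional spin-1 problem in a field gradient [9]. We know of no proof of a defect chain in the interacting two-dimensional problem with a sinusoidal field.

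The closest work is that of Saboo, Halder, Thudiyangal and Majumder [10]. At one parameter set they computed a ground state with three alternating spin vortices at the zeros of the field. They then shifted its magnetization from $-0.07$ to $0$. Free evolution gave small oscillations, whereas restoring the magnetization after each time step gave large angular oscillations.

Here we prove that the same Hamiltonian has ground states with chains of any length, and we determine their profiles and charges. We then show that the two evolutions obey different scaling laws, and identify the mechanism. The dynamical theorems hold whenever the ground state is regular in the sense defined below. We prove regularity for our chains, so for them all the results are unconditional.

Section 2 defines the model. Section 3 presents the ground state, the two kinds of dynamics, the scissors response and a solvable example. Section 4 concludes, and the appendices contain the detailed calculations.

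## 2. Model

In oscillator units, a normalized spinor $\psi:\mathbb R^2\to\mathbb C^3$ has energy

$$E[\psi]=\langle\psi,h\psi\rangle+\tfrac12\int\big(c_0n^2+c_2|\mathbf F|^2\big),\tag{1}$$

$$h=h_0+\gamma(f_xp_y-f_yp_x)+B\sin (kx)\,f_x,\qquad h_0=\tfrac12(-\Delta+r^2).\tag{2}$$

Here $\mathbf f$ are the standard spin-1 matrices, $n=|\psi|^2$ and $\mathbf F=\psi^\dagger\mathbf f\psi$. We assume $c_0>0$ and $|c_2|\le c_0$. Reference [10] uses $k=1$. The magnetization is $m=\int F_z$, and the topological charge density is $q=\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)/4\pi$, with $\mathbf s=\mathbf F/|\mathbf F|$.

Free evolution is governed by the Gross-Pitaevskii equation

$$\partial_t\psi=-iG(\psi),\qquad G(\psi)=(h+c_0n+c_2\mathbf F\cdot\mathbf f)\psi.\tag{3}$$

To fix $m$, reference [10] extends the normalization step of imaginary-time propagation to real time. The standard step [11] multiplies the components by positive factors obeying $\sigma_1\sigma_{-1}=\sigma_0^2$. We study its continuous-time form,

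$$\partial_t\psi=-iG(\psi)-\lambda(f_z-m)\psi,\qquad \lambda=\frac{\langle\psi,\tau\psi\rangle}{2\|(f_z-m)\psi\|^2},\tag{4}$$

where $\tau=i[h,f_z]=\gamma(f_xp_x+f_yp_y)+B\sin(kx)f_y$. This flow conserves the norm and $m$. The added term describes gain and loss, as in the non-Hermitian dimer [12], but here its rate is set by feedback.

We write $(u,v)=\mathrm{Re}\langle u,v\rangle$ and $\|v\|_\Sigma^2=\langle v,h_0v\rangle$. Unmarked norms are $L^2$ norms, and $\Sigma^2$ is the domain of $h_0$. The energy has two symmetries that commute with $f_z$:

$$(\Theta\psi)(x,y)=\overline{\psi(x,-y)},\qquad (P\psi)(\mathbf r)=\mathrm{diag}(1,-1,1)\,\psi(-\mathbf r).$$

Let $\phi$ be a ground state, with $G(\phi)=\mu\phi$ and magnetization $m_0$. Put $g=(f_z-m_0)\phi$. The Hessian $\mathcal L=G'(\phi)-\mu$ is real-linear and symmetric, and $\mathcal L(i\phi)=0$. We call $\phi$ **regular** if it is unique up to a phase, $g\ne0$, and for some $\kappa>0$

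$$(v,\mathcal Lv)\ge\kappa\|v\|_\Sigma^2\quad\text{whenever }\langle\phi,v\rangle=0.\tag{5}$$

Uniqueness lets us choose the phase so that $\Theta\phi=\phi$.

## 3. Results

Let $\Phi>0$ be the normalized scalar ground state, so that $(h_0+c_0\Phi^2)\Phi=\nu_0\Phi$, and define

$$I(\gamma)=\int\Phi^2\cos2\gamma y .$$

Since $\Phi$ has Gaussian decay, $I$ is entire. As $I(0)=1$, its zeros are discrete. We write $J=L_z+f_z$, with $L_z=xp_y-yp_x$.

**Theorem 1.** *Fix $c_0>0$ and $\gamma>0$ with $I(\gamma)\neq0$, and let $\varepsilon=\operatorname{sgn}I(\gamma)$. Given $R>0$ and $0<\eta<1$, there is $\beta_0>0$ with the following property. Suppose*

$$B=\beta k^2,\qquad 0<\beta<\beta_0,\qquad k\ge\beta^{-6}.$$

*Then (a)–(c) hold for all $c_2$ in an open interval about zero, which depends on the other parameters.*

*(a) The ground state is regular, $P\phi=\varepsilon\phi$, and $(g,J\phi)>1/4$.*

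*(b) In the disc $r\le R$, with errors $|\epsilon_1|,|\epsilon_2|<\eta$,*

$$\begin{aligned}F_x&=-4\beta\,[\Phi^2\sin kx+\epsilon_1],\\ F_z+iF_y&=\frac{4\gamma\beta}{k}\,\big[\Phi^2\cos kx\,(1+\varepsilon e^{-2i\gamma y})+\epsilon_2\big].\end{aligned}\tag{6}$$

*(c) Let $Y=\operatorname{arccot}(\eta/2)$, $j\in\mathbb Z$ and $\varepsilon e^{-2i\gamma y_*}=1$. Suppose the cell*

$$\mathcal C=\{|kx-j\pi|\le\pi/2,\ \gamma|y-y_*|\le Y\}$$

*lies in the disc. Then $\mathbf F\ne0$ in $\mathcal C$, the transverse spin $(F_x,F_y)$ winds once around $\partial\mathcal C$, and*

$$\int_{\mathcal C\cap\{(-1)^js_z>\eta\}}q=\frac{(-1)^j}{2}(1-\eta).\tag{7}$$

The proof is in Appendix A. Each cell covers a hemisphere up to an arbitrarily thin equatorial band, so it contains a meron. A row has one meron at each zero of the field, and their number grows in proportion to $k$.

For $I>0$ one row lies on the $x$-axis. It has a converging, positively charged core at the origin and diverging, negatively charged neighbours, as in [10]. Equation (6) also shows that this row repeats with spacing $\pi/\gamma$, and that the rows are shifted by half a spacing when $I<0$.

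### 3.1. Spin texture dynamics

Let $\phi$ now be any regular ground state. Let $\psi_\delta$ minimize $E$ at magnetization $m_0+\delta$, with $\delta\ne0$ small. For a normalized state write $\psi=e^{i\theta}(\phi+v)$, choosing $\theta$ to minimize $d=\|v\|$. Appendix B shows that

$$E[\psi_\delta]-E[\phi]\le C\delta^2,\qquad E[\psi]-E[\phi]\ge\kappa'\|v\|^2_\Sigma,\tag{8}$$

the second bound holding whenever its left side is small. Constants in this section are independent of $\delta$ and $t$.

Let $\Pi=1-|\phi\rangle\langle\phi|$. By (5) there are unique spinors $\xi,w$ orthogonal to $\phi$ with

$$\Pi\mathcal L\xi=g,\qquad \Pi\mathcal Lw=ig.\tag{9}$$

Since $\Theta$ commutes with $\mathcal L$, we have $\Theta\xi=\xi$ and $\Theta w=-w$. The phase-independent observable

$$\vartheta=-2\,\mathrm{Im}\big(\langle\psi,\phi\rangle\langle\xi,\psi\rangle\big),\qquad|\vartheta|\le2\|\xi\|\,d,$$

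acts as an angle conjugate to the magnetization. Functionals of this type are familiar from soliton instability theory [13, 14].

**Lemma 2.** *Along either (3) or (4), as long as $E\le E[\phi]+1$ and $d$ is small,*

$$\dot\vartheta=m-m_0+O(d^2),\qquad|\dot E|\le Cd.\tag{10}$$

The proof is in Appendix B. Its key point is that the symmetry $\Theta$ cancels the first-order contribution of gain and loss.

#### 3.1.1. Case I: free magnetization

**Theorem 3.** *The solution of (3) starting from $\psi_\delta$ satisfies*

$$\sup_t\|v(t)\|_\Sigma\le C|\delta|,\qquad\Big|\frac1T\int_0^T(m-m_0)\,dt\Big|\le C\Big(\frac{|\delta|}T+\delta^2\Big).$$

*For the states of Theorem 1, every cell contains, at all times, a contour around which the transverse spin winds once.*

*Proof.* The first bound follows from energy conservation and (8), by the usual stability argument [13]. The second follows by integrating (10).

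For the last claim, take a family of nested rectangles close to $\partial\mathcal C$. On them the transverse spin of $\phi$ is bounded away from zero and winds once. By Fubini's theorem, $v(t)$ has $H^1$ norm $O(|\delta|)$ on at least one of these curves. It is therefore uniformly $O(|\delta|)$ there, and the winding number is unchanged. ∎

#### 3.1.2. Case II: fixed magnetization

In Case I the offset averages to zero at first order. When it is held fixed, it drives $\vartheta$ steadily in one direction.

**Theorem 4.** *There are $c,c',C>0$ such that, for all small $\delta\neq0$, the solution of (4) starting from $\psi_\delta$ exists up to a time $t_*\le C|\delta|^{-1/2}$ at which*

$$d(t_*)=c\,|\delta|^{1/2},\qquad E[\psi(t_*)]-E[\phi]\ge c'|\delta|.\tag{11}$$

*Throughout $[0,t_*]$ one has $\frac12\le\dot\vartheta/\delta\le\frac32$.*

*Proof.* Let $[0,t_*)$ be the maximal interval on which the solution exists, $d<c|\delta|^{1/2}$ and $E<E[\phi]+1$. It is nonempty by (8). For small $c$, Lemma 2 gives $|\dot\vartheta-\delta|\le|\delta|/2$ on this interval. Since $|\vartheta|\le2\|\xi\|c|\delta|^{1/2}$,

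$$t_*\le8\|\xi\|\,c\,|\delta|^{-1/2}.$$

The energy changes by at most $Cc|\delta|^{1/2}t_*\le8C\|\xi\|c^2$, which is below $1/2$ for small $c$. Thus the energy bound is not reached, and the solution continues past $t_*$ by Appendix B. The interval must end with $d=c|\delta|^{1/2}$. The energy estimate follows from (8). ∎

Renormalization therefore amplifies the deviation by a factor at least of order $|\delta|^{-1/2}$, and the excitation energy by one at least of order $|\delta|^{-1}$.

Constancy of $m$ alone has no such effect. The state $\psi_\delta$ is stationary for $h-p_\delta f_z$, where $p_\delta$ is the Lagrange multiplier of the constraint. This uniform Zeeman field keeps the same magnetization and produces no motion at all.

### 3.2. Scissors response of the spin texture

Theorem 4 concerns the whole spinor. To detect the amplification in the texture, consider $\mathcal O=\int\psi^\dagger A(\mathbf r)\psi$, where the Hermitian matrix $A$ grows at most quadratically. Examples are the scissors moment $\int xyF_z$ and the torque exerted by the field,

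$$\mathcal T=\langle\psi,i[h,J]\psi\rangle=B\int\big(F_y\sin kx+ky\,F_x\cos kx\big).$$

**Theorem 5.** *Under (3), $\sup_t|\mathcal O(t)-\mathcal O[\phi]|\le C|\delta|$. Under (4), if $(A\phi,w)\ne0$, then*

$$\lim_{\delta\to0}\ \sup_{t\ge0}\frac{|\mathcal O(t)-\mathcal O[\phi]|}{|\delta|}=\infty,\tag{12}$$

*where the supremum is over the lifetime of the solution. For the torque, $(A\phi,w)=(g,J\phi)$. Hence (12) holds for $\mathcal T$ in all the states of Theorem 1.*

Appendix C proves this and identifies $w$ as the direction of the secular drift.

The symmetry of $w$ explains why the motion is angular. On $y=0$, $\phi$ is real and $w$ is imaginary, so to first order only $F_y$ changes there. This change is odd in $x$, because $w$ and $\phi$ have the same $P$-parity. Also $F_y=\partial_yF_x=0$ on the axis in the ground state. A nondegenerate core on the axis can therefore be displaced by $w$ only along $y$, and cores at $\pm x$ are displaced oppositely.

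### 3.3. An exactly solvable example

The proof of Theorem 4 applies to any smooth bounded field that respects $\Theta$. Within that class its exponents are optimal.

Take $\gamma=c_2=0$ and the uniform Zeeman term $-\Omega(f_x\sin\theta_0+f_z\cos\theta_0)$, with $\Omega>0$ and $0<\theta_0<\pi/2$. The ground state is $\Phi$ times the coherent spinor along the field. It is regular by Appendix A.1, and $m_0=\cos\theta_0$. Since $|\int\mathbf F|\le1$, the state $\psi_\delta$ is also coherent, with $\cos\theta=m_0+\delta$ and azimuth $\alpha=0$.

The gain and loss term preserves coherent states and changes only their polar angle. Equation (4) thus reduces exactly to the azimuthal part of Larmor precession,

$$\dot\alpha=\Omega m_0(\varrho\cos\alpha-1),\qquad\varrho=\frac{\cot\theta}{\cot\theta_0}=1+\frac{\delta}{m_0(1-m_0^2)}+O(\delta^2).$$

This is Adler's equation [15], and the ground state sits at its locking threshold.

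For $\delta>0$, $\alpha$ increases to $\arccos(1/\varrho)$, which is of order $\delta^{1/2}$. Its speed is $O(\delta)$, so reaching this size takes a time at least of order $\delta^{-1/2}$. Both exponents are attained. For $\delta<0$, the spin makes complete revolutions with period $2\pi/(\Omega m_0\sqrt{1-\varrho^2})$, however small the offset.

## 4. Conclusion

A sinusoidal field produces unique ground states with arbitrarily long meron chains in a trapped Rashba spin-1 condensate. Under free evolution their spin vortices survive a small magnetization offset for all time. Real-time renormalization turns the same offset into a steady drive and injects energy. An experiment would need controlled gain and loss to realize (4), and would see no motion if it held the magnetization with the matching bias field.

Theorem 1 concerns a short-period field and a weakly polarized gas, with $|\mathbf F|/n=O(\beta)$. It does not cover the numerical parameters of [10]. There, regularity remains a hypothesis, and we have not shown that $\delta=0.07$ is small enough. We also do not describe the motion after $t_*$, including the creation of defects seen in those simulations.

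## Appendix A. Proof of Theorem 1

Until A.6 we set $c_2=0$. We work along an arbitrary sequence with $\beta\to0$ and $k\ge\beta^{-6}$.

### A.1. A criterion for the ground state

Suppose $\phi$ is a normalized eigenfunction of $H=h+c_0|\phi|^2$ for a simple lowest eigenvalue $\mu$. A standard convexity argument (compare [16]) gives, for normalized $\psi$,

$$E[\psi]-E[\phi]=\langle\psi,(H-\mu)\psi\rangle+\frac{c_0}2\int(|\psi|^2-|\phi|^2)^2.\tag{A1}$$

Also $(v,\mathcal Lv)=\langle v,(H-\mu)v\rangle+2c_0\int(\mathrm{Re}\,\phi^\dagger v)^2$. So $\phi$ is the unique ground state and satisfies (5).

We take $\phi$ to minimize $E$ subject to $P\phi=\varepsilon\phi$ and $\Theta\phi=\phi$. It exists because $\Sigma$ embeds compactly in $L^p$ for $2\le p<\infty$. By symmetry it solves $H\phi=\mu\phi$, and $n=|\phi|^2$ is even in $x$ and in $y$. We must show that $\mu$ is the simple lowest eigenvalue of $H$.

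### A.2. The envelopes

Expand spinors in the $f_x$ eigenbasis $e_\pm=(1,\pm\sqrt2,1)/2$, $e_0=(1,0,-1)/\sqrt2$, with coefficients $u_\pm,u_0$. Then

$$F_x=|u_+|^2-|u_-|^2,\qquad F_z+iF_y=\sqrt2\,(\bar u_0u_++u_0\bar u_-).\tag{A2}$$

As in homogenization theory [17], we factor out the periodic ground states. Let $a_\pm(x)>0$ be periodic with mean one and solve

$$-\tfrac12a_\pm''\pm B\sin(kx)\,a_\pm=-M^2a_\pm.$$

Regular perturbation theory in $\beta$ gives

$$a_\pm=1\mp2\beta\sin kx+O(\beta^2),\quad a_\pm'=\mp2\beta k[\cos kx+O(\beta)],\quad M=\beta k[1+O(\beta)].$$

In particular $a_-(x)=a_+(-x)$ and $M^{-1}=O(\beta^5)$.

Write $u_\pm=a_\pm\chi_\pm$ and $\chi_\pm=e^{\mp i\gamma y}v_\pm$, and set $E_*=-M^2-\gamma^2/2$. Integration by parts gives

$$\begin{aligned}\langle\psi,(h-E_*)\psi\rangle={}&\frac12\sum_\pm\int a_\pm^2\big(|\nabla v_\pm|^2+r^2|v_\pm|^2\big)+\|u_0\|_\Sigma^2\\&+(M^2+\tfrac12\gamma^2)\|u_0\|^2+\sqrt2\gamma\,\big(u_0,\partial_x(u_+-u_-)\big).\end{aligned}$$

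Let $\|u\|_M^2=\|u\|_\Sigma^2+M^2\|u\|^2$. In the last term split $u_\pm=\chi_\pm+(a_\pm-1)\chi_\pm$ and integrate the second piece by parts. The term is then at most $C(M^{-1}+\beta)\|u_0\|_M\sum\|v_\pm\|_\Sigma$ in modulus. Hence

$$\langle\psi,(h-E_*)\psi\rangle=[1+O(\beta)]\big(\|v_+\|_\Sigma^2+\|v_-\|_\Sigma^2+\|u_0\|_M^2\big).\tag{A3}$$

Compare $\phi$ with the trial state $v_+=\varepsilon v_-\propto\Phi$, $u_0=0$. By (A3) and compactness, any weak limit of the envelopes of $\phi$ is normalized and minimizes

$$\sum_\pm\|v_\pm\|_\Sigma^2+\frac{c_0}2\int(|v_+|^2+|v_-|^2)^2.$$

By the analogue of (A1), the minimizers are constant spinors times $\Phi$. Convergence of the energies makes the convergence strong. The symmetries then give, after a choice of sign,

$$v_+\to\Phi/\sqrt2,\quad v_-\to\varepsilon\Phi/\sqrt2\quad\text{in }\Sigma,\qquad\|u_0\|_M\to0.\tag{A4}$$

Thus $n\to\Phi^2$ in $L^p$ for $1\le p<\infty$, and $\mu-E_*\to\nu_0$.

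In a sector $P=\varepsilon'$ one has $v_-(\mathbf r)=\varepsilon'v_+(-\mathbf r)$. By (A3) and the min-max principle, each eigenvalue of $H-E_*$ in that sector tends to the corresponding eigenvalue of $h_0+c_0\Phi^2$. Each sector therefore has a simple lowest eigenvalue $\mu_{\varepsilon'}$, whose eigenfunction obeys (A4) with $\varepsilon'$ in place of $\varepsilon$. Moreover $\mu=\mu_\varepsilon$. It remains to compare the two sectors.

### A.3. The level splitting

Take the lowest eigenfunction of $H$ in either sector. Put $\nu=\mu_{\varepsilon'}-E_*$, $W=r^2/2+c_0n-\nu$ and $W_1=W+\gamma^2/2$. Its middle component solves

$$Ku_0=-\frac\gamma{\sqrt2}\partial_x(u_+-u_-),\qquad K=-\tfrac12\Delta+M^2+W_1.$$

The form of $K$ is uniformly equivalent to $\|\cdot\|_M^2$.

Let $b_\pm$ be the periodic solutions of $-\frac12b_\pm''+M^2b_\pm=a_\pm'$. Since $a'_\pm$ has mean zero,

$$b_\pm=\mp\frac{4\beta}k[\cos kx+O(\beta)],\qquad b_\pm'=O(\beta).$$

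Define $\rho$ by

$$u_0=-\frac\gamma{\sqrt2}(b_+\chi_+-b_-\chi_-)+\rho.\tag{A5}$$

Direct substitution gives

$$K\rho=\frac\gamma{\sqrt2}\sum_\pm\pm\Big[-(a_\pm+\tfrac12b_\pm')\partial_x\chi_\pm+W_1b_\pm\chi_\pm-\tfrac12\nabla\cdot(b_\pm\nabla\chi_\pm)\Big].\tag{A6}$$

Testing with $\rho$ yields $\|\rho\|_M\le C(M^{-1}+\beta/k)\le C'/M$. Consequently

$$\|\rho\|=O(M^{-2}),\qquad\|u_0\|=O(\beta/k),\qquad\|\nabla u_0\|=O(\beta).\tag{A7}$$

Let $U=e^{-i\gamma y}a_+v^\circ$ be the normalized ground state of the $e_+$ diagonal block of $H$. Its eigenvalue $\mu^\circ$ does not depend on $\varepsilon'$, and $v^\circ\to\Phi$ in $\Sigma$. Testing the $e_+$ equation with $U$ gives

$$(\mu^\circ-\mu_{\varepsilon'})\langle U,u_+\rangle=-\frac\gamma{\sqrt2}\langle\partial_xU,u_0\rangle.$$

Insert (A5). As $\|\partial_xU\|=O(M)$, the contribution of $\rho$ is $O(M^{-1})=o(\beta^2)$. Terms containing $\partial_xv^\circ$ and $b_\pm$ are $O(\beta/k)$. In the remaining terms, $a_+'b_\pm=\pm8\beta^2[\cos^2kx+O(\beta)]$. Strong convergence of the envelopes and the Riemann-Lebesgue lemma give

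$$\mu_{\varepsilon'}=\mu^\circ-2\gamma^2\beta^2\,[1+\varepsilon'I(\gamma)+o(1)].$$

The sector $\varepsilon=\operatorname{sgn}I$ is strictly lower, so A.1 applies. Physically, the field couples the two spin-orbit minima, much as a weak optical lattice does in [18].

### A.4. Uniform estimates

We return to $\phi$. We use Meyers' estimate [19]: if $\|a^2-1\|_\infty$ is small enough and $-\nabla\cdot(a^2\nabla z)=A_0+\nabla\cdot\mathbf A_1$, then on nested discs $D\Subset D'$

$$\|z\|_{W^{1,4}(D)}\le C\big(\|z\|_{H^1(D')}+\|A_0\|_{L^2(D')}+\|\mathbf A_1\|_{L^4(D')}\big).\tag{A8}$$

With $\mathcal D_\pm=-\frac12\nabla\cdot a_\pm^2\nabla+a_\pm^2W$, the $e_+$ equation reads

$$\mathcal D_+v_+=S,\qquad S=\frac\gamma{\sqrt2}e^{i\gamma y}\big[\partial_x(a_+u_0)-a_+'u_0\big].$$

By (A7) and $\|u\|_4^2\le C\|u\|\|\nabla u\|$, the norms $\|u_0\|$, $\|u_0\|_4$ and $\|a_+'u_0\|$ are all $o(\beta)$. Hence $v_\pm$ are bounded in $W^{1,4}_{\rm loc}$, and they converge locally uniformly.

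To find $F_x$ we need a finer comparison. Let a check denote reflection in $x$, and put $Z=(v_+-\check v_+)/\beta$. Since $\mathcal D_-\check v_+=\check S$,

$$\mathcal D_+Z=\tfrac12\nabla\cdot(\omega\nabla\check v_+)-\omega W\check v_++\frac{S-\check S}\beta,$$

where $\omega=(a_+^2-a_-^2)/\beta=-8\sin kx+O(\beta)$. The right side is bounded in the dual of $\Sigma$. It tends weakly to zero, because $\omega$ oscillates while $\check v_+$ and $n$ converge strongly.

The form of $\mathcal D_+$ converges in norm to that of $h_0+c_0\Phi^2-\nu_0$, which is coercive on functions odd in $x$. As $Z$ is odd, it is bounded in $\Sigma$ and tends weakly to zero. By (A8) it is bounded in $W^{1,4}_{\rm loc}$, so $Z\to0$ locally uniformly. The symmetries give $|v_-|=|\check v_+|$. Therefore

$$F_x=a_+^2|v_+|^2-a_-^2|v_-|^2=-4\beta\,\Phi^2\sin kx+o(\beta).$$

Next, (A6) has the form $(-\frac12\Delta+M^2)\rho=A_0+\nabla\cdot\mathbf A_1$, with $A_0=O(1)$ and $\mathbf A_1=O(\beta/k)$ in $L^4_{\rm loc}$. The Green function $\pi^{-1}K_0(\sqrt2Mr)$ has $L^{4/3}$ norm $CM^{-3/2}$, and its gradient has $L^{4/3}$ norm $CM^{-1/2}$. Localize with a fixed cutoff, whose commutator terms contribute exponentially little in the interior. Hölder's inequality then gives, locally uniformly,

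$$|\rho|\le C\big(M^{-3/2}+M^{-1/2}\beta/k\big)=o(\beta/k).$$

The last step uses $\beta^{-5/2}k^{-1/2}\le\beta^{1/2}$. Thus

$$u_0=\frac{2\gamma\beta}k\big[\Phi\cos kx\,(e^{-i\gamma y}+\varepsilon e^{i\gamma y})+o(1)\big].$$

Substitution in (A2) proves (6), with errors tending to zero.

### A.5. The charges

In a cell, up to uniform $o(1)$ errors,

$$(F_x/\beta,\ kF_y/\beta)=-4\Phi^2\big(\sin kx,\ \gamma\cos kx\,\sin2\gamma(y-y_*)\big),$$

$$kF_z/\beta=8\gamma\Phi^2\cos kx\,\cos^2\gamma(y-y_*).$$

The first map is bounded away from zero on $\partial\mathcal C$ and has winding number one.

Where $|\cos kx|\ge\frac12$, we have $(-1)^jF_z>0$. Elsewhere $F_x\ne0$ and $s_z=O(1/k)$. Hence $\mathbf F\neq0$ throughout the cell. On the parts of the horizontal edges with $|\cos kx|\ge\frac12$,

$$|s_z|\le|F_z/F_y|=\cot Y+o(1)<\eta.$$

So $\mathbf s(\partial\mathcal C)$ avoids the cap $(-1)^js_z>\eta$, and the degree of $\mathbf s$ is constant on that cap. Every zero of the transverse spin maps to its pole, so this degree is $(-1)^j$. The cap has area $2\pi(1-\eta)$, which proves (7).

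### A.6. The covariance and nonzero $c_2$

By (A4) and (A7),

$$\|f_z\phi\|^2=\tfrac12\|u_++u_-\|^2+\|u_0\|^2\to\tfrac12(1+|I|),$$

$$(f_z\phi,L_z\phi)=\sqrt2\,(u_++u_-,L_zu_0)=O(\beta).$$

Also $m_0=O(\beta/k)$ and $\langle\phi,J\phi\rangle=O(\beta k)$. Hence $(g,J\phi)\to(1+|I|)/2$, and in particular $g\ne0$.

Finally fix $\beta$ and $k$, and let $c_2\to0$. By compactness, all minimizers converge to $\phi$ up to a phase. By (5) and the implicit function theorem, there is exactly one nearby normalized critical point up to a phase. It depends continuously on $c_2$ in $\Sigma^2$, and hence uniformly. Regularity, parity and all the strict inequalities above persist. ∎

## Appendix B. Prepared states and the drift identity

**Energy bounds.** Bounded energy implies a bounded $\Sigma$ norm. By compactness and uniqueness, states of nearly minimal energy have small $\|v\|_\Sigma$. Our choice of phase gives $\langle\phi,v\rangle=-d^2/2$, and

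$$E[\psi]-E[\phi]=(v,\mathcal Lv)+O(\|v\|_\Sigma^3).$$

With (5), this proves the second bound in (8).

The normalized trial state proportional to $\phi+s\xi$ has magnetization $m_0+2s(g,\xi)+O(s^2)$, where $(g,\xi)=(\xi,\mathcal L\xi)>0$. Its excess energy is $O(s^2)$. This proves the first bound, and shows that $\psi_\delta=\phi+O(\delta)$ in $\Sigma$ after alignment of the phase.

The constrained minimizer solves $G(\psi_\delta)=\mu_\delta\psi_\delta+p_\delta(f_z-m_0)\psi_\delta$. Testing with $\phi$ and $g$ shows that $\mu_\delta-\mu$ and $p_\delta$ are $O(\delta)$. Thus $\Pi\mathcal Lv=p_\delta g+O(\delta^2)$ in $L^2$, and

$$\psi_\delta=\phi+\delta V_0+O(\delta^2)\ \text{ in }\Sigma^2,\qquad V_0=\frac{\xi}{2(g,\xi)}.\tag{B1}$$

**Existence.** The space $\Sigma^2$ is an algebra and is preserved by $e^{-iht}$. The other terms in (3) and (4) are smooth on it, provided the denominator of $\lambda$ is nonzero. Local solutions therefore exist and depend smoothly on their data. The Brezis-Gallouet inequality [20] gives

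$$\|\psi\|_\infty^2\le C\log(2+\|\psi\|_{H^2})$$

on bounded subsets of $H^1$. Together with Gronwall's lemma, it continues a solution while its energy stays bounded and, for (4), the denominator stays away from zero.

**Proof of Lemma 2.** Stationarity gives $\langle\phi,\tau\phi\rangle=0$. Since $\|v\|_\Sigma$ is bounded,

$$\langle\psi,\tau\psi\rangle=2(\tau\phi,v)+(v,\tau v)=O(d).$$

Also $\|(f_z-m)\psi\|=\|g\|+O(d)$, so $\lambda=O(d)$. For (3) set $\lambda=0$. In both cases

$$\dot E=-2\lambda\,\big(G(\psi),(f_z-m)\psi\big)=O(d).$$

Since $\vartheta$ is phase independent, we may take $\psi=\phi+v$ at the instant considered and replace $G$ by $G-\mu$. Then

$$\dot\psi=-i(\mathcal Lv+\mathcal R)-\lambda(f_z-m)\psi,\qquad|\mathcal R|\le C(|v|^2+|v|^3).$$

The inequality $\|v\|_3^3\le C\|v\|^2\|\nabla v\|$ gives $\|\mathcal R\|_1=O(d^2)$. As $\phi,\xi\in\Sigma^2\subset L^\infty$, the quantities $\langle\phi,\dot\psi\rangle$, $\langle\xi,\dot\psi\rangle$ and $\langle\xi,\psi\rangle$ are $O(d)$. Therefore

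$$\dot\vartheta=2(\mathcal L\xi,v)+2\lambda\,\mathrm{Im}\langle\xi,(f_z-m)\phi\rangle+O(d^2).$$

The middle term vanishes, because both spinors in it are invariant under the antiunitary map $\Theta$. By (9), the first term is $2(g,v)+O(d^2)$. Finally,

$$m-m_0=\langle\psi,(f_z-m_0)\psi\rangle=2(g,v)+O(d^2).\qquad∎$$

## Appendix C. Proof of Theorem 5

The bound for (3) follows from Theorem 3. For (4), equation (B1) and smooth dependence give

$$\psi(t)=e^{-i\mu t}[\phi+\delta V(t)+o(\delta)]$$

in $\Sigma^2$ on every bounded time interval, where $V(0)=V_0$ and

$$\dot V=\mathcal AV=-i\mathcal LV-\Lambda(V)g,\qquad\Lambda(V)=(\tau\phi,V)/\|g\|^2.$$

It suffices to show that $(A\phi,V(t))$ is unbounded for $t\ge0$.

The real-linear operator $\mathcal A$ is a bounded perturbation of $-ih$. After complexification it has compact resolvent. The Laplace transform $\widetilde V(s)=(s-\mathcal A)^{-1}V_0$ thus extends meromorphically to the whole plane.

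Norm conservation gives $(\phi,V)=0$, and $\mathcal A(i\phi)=0$. Hence

$$s\,\Pi\widetilde V-V_0=\Pi\mathcal A\,\Pi\widetilde V.\tag{C1}$$

Linearizing (10) gives $-2\,\mathrm{Im}\langle\xi,V(t)\rangle=t$. So $\Pi\widetilde V$ has a pole of some order $N\ge2$ at $s=0$. By (C1), its leading coefficient $V_N\neq0$ satisfies $\Pi\mathcal AV_N=0$, that is, $\Pi\mathcal LV_N=i\Lambda(V_N)g$. By (5) and (9), $V_N$ is a nonzero real multiple of $w$.

Since $(A\phi,i\phi)=0$ and $(A\phi,w)\ne0$, the transform of $(A\phi,V(t))$ also has a pole of order $N\ge2$. A bounded function has a Laplace transform that is analytic for $\mathrm{Re}\,s>0$ and is $O(1/s)$ as $s\downarrow0$. Thus $(A\phi,V(t))$ is unbounded, which proves (12).

For the torque, $A=i[h,J]$. Only the Zeeman term breaks joint rotations of space and spin. The ground state is smooth and rapidly decaying, so we may differentiate the stationary equation for $e^{-i\alpha J}\phi$ at $\alpha=0$. This gives $A\phi=\mathcal L(iJ\phi)$.

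Moreover $\mathcal Lw=ig$. Indeed, the component of $\mathcal Lw$ along $i\phi$ vanishes because $\mathcal L(i\phi)=0$, and its component along $\phi$ vanishes because $\Theta w=-w$. Therefore

$$(A\phi,w)=(iJ\phi,\mathcal Lw)=(J\phi,g).\qquad∎$$
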